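\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Stability of $2$-lobed Delaunay tori]{An elementary proof of the stability of $2$-lobed Delaunay tori in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Heller, Heller and Ndiaye that the $2$-lobed Delaunay tori are stable constrained Willmore surfaces. It also shows that, away from the bifurcation point, all null directions are M\"obius variations.
\end{abstract}

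\maketitle

\section{Introduction}

An immersion $f\colon M\to S^3$ of a closed surface, with mean curvature $H$ and area form $dA$, is called constrained Willmore if it is critical for the energy
\[
\W(f)=\int_M(H^2+1)\,dA
\]
among immersions of the same conformal type. Surfaces of constant mean curvature (CMC) have this property, see \cite{BPP}. Among them are the homogeneous tori, one for each rectangular conformal type $(0,b)$ with $b\geq1$. At $b_0=\sqrt3$ a family of embedded CMC tori of revolution with two lobes branches off, and it passes through all types $(0,b)$ with $b>b_0$, see \cite{KSS}. The \emph{$2$-lobe family} $f^b$ consists of the homogeneous tori for $1\leq b\leq b_0$ and of these Delaunay tori for $b>b_0$.

The torus $f^b$ is conjectured to minimize $\W$ in its conformal class \cite{HP}. Ndiaye and Sch\"atzle \cite{NS} proved this for $b$ close to $1$, and an analogue in high genus appears in the recent preprint \cite{HH}. Stability was established by Kuwert and Lorenz \cite{KL} for $b\leq b_0$ and by Heller, Heller and Ndiaye \cite{HHN} for $b>b_0$. The latter authors also bound the kernel: modulo M\"obius variations it is at most one-dimensional and comes from the profile curve.

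The proof in \cite{HHN} expands a variation into Fourier modes along the circles of rotation. For mode zero it identifies the profile curve with a minimizer of the elastic energy in the hyperbolic plane. This step rests on the classification of isothermic constrained Willmore tori with energy below $8\pi$ in \cite{HHN2}, and on the classification of embedded CMC tori by Brendle \cite{Br} and Andrews and Li \cite{AL}. The other modes require second order expansions of the energy and of the conformal structure, and mode one needs in addition a continuity argument in $b$.

We keep the Fourier decomposition but use none of these other ingredients. We work on a single torus, and obtain the second variation from first variation formulas. In mode zero it turns out to be a cubic polynomial in the Jacobi operator of the area, see \eqref{cubic}. In all other modes one identity, \eqref{squares}, writes it as a sum of nonnegative terms.

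To state the result, let $\Pi=\Pi^1+i\Pi^2$ be the conformal type, viewed in the upper half plane. We will see that $\delta\Pi^1(f^b)=0$ and that $f^b$ is a critical point of $\W-\beta^b\Pi^2$ for a constant $\beta^b$. The Hessian of this functional is a quadratic form in the normal speed $u$ of a variation. We call $u$ \emph{admissible} if $\delta\Pi(f^b)(u)=0$. The \emph{stability operator} is the Hessian restricted to admissible functions, and $f^b$ is \emph{stable} if it is nonnegative. In that case $\frac{d^2}{dt^2}\W\geq0$ at $f^b$ along every variation that fixes $\Pi$, or even just $\Pi^2$. A \emph{M\"obius variation} is the normal component of a conformal vector field of $S^3$.

\begin{The}\label{main}
For every $b\geq1$ the torus $f^b$ is a stable constrained Willmore surface. If $b\neq b_0$, the kernel of the stability operator consists exactly of the M\"obius variations, and each of its elements $u$ satisfies
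\[
\delta^2\Pi^1(f^b)(u,u)=0 .
\]
\end{The}

This contains \cite[Theorem 1]{HHN} and excludes the additional admissible null direction left open there. The kernel of the unrestricted Hessian is treated in Remark \ref{unrestricted}.

\begin{Rem}
The product form of the second variation in Lemma \ref{second} is modelled on Weiner's formula for minimal surfaces \cite{We}, and its proof uses infinitesimal conformal variations as in \cite{BPP}. The eigenfunctions in Lemma \ref{spectrum} were found by Rossman and Sultana \cite{RS} and by Ca\~nete \cite{Ca} in their work on the index of the area. We rederive them below. For an earlier use of explicit Hill spectra in the stability theory of elastic curves see \cite{IS}.
\end{Rem}

\section{Stability of the $2$-lobe family}

Fix $b\geq1$ and let $M=\R/2\pi b\Z\times\R/2\pi\Z$. We only use the defining properties of $f=f^b$. It is a conformal CMC embedding
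\[
f\colon M\longrightarrow S^3\subset\C^2,\qquad f(x,y)=\big(R(x)e^{iy},Z(x)\big),\qquad R>0,
\]
where $R$ is constant for $b\leq b_0$, and has exactly two local maxima and two local minima for $b>b_0$. Throughout, a prime means $\partial_x$, $\Delta=\partial_x^2+\partial_y^2$, and an integral without a measure is taken over $M$ with respect to $dx\,dy$.

The induced metric is $g=R^2(dx^2+dy^2)$. The coordinate lines are curvature lines and the Hopf differential is holomorphic. Hence the second fundamental form $A=\langle\nabla df,N\rangle$ has trace-free part $\mathring A=c\,(dy^2-dx^2)$ with a constant $c\neq0$. We choose the unit normal $N$ so that $c>0$. The principal curvatures are $k_1=H-cR^{-2}$ and $k_2=H+cR^{-2}$. Put
\[
\rho=\frac cR,\qquad s=\frac{\rho'}{\rho},\qquad \mu=2Hc,\qquad a=1-\mu,\qquad P=c^2(1+H^2).
\]
With $e=f_x/R$, the unit vector $\epsilon=(e^{iy},0)=-f_{yy}/R$ has the orthogonal decomposition
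\begin{equation}\label{frame}
\epsilon=Rf-se-Rk_2N .
\end{equation}
Thus $s^2=1-R^2(1+k_2^2)$. Together with the Gauss equation $s'=R^2(1+k_1k_2)$ this gives
\begin{equation}\label{ode}
s^2=a-\rho^2-P\rho^{-2},\qquad s'=P\rho^{-2}-\rho^2,\qquad \rho''/\rho=s'+s^2=a-2\rho^2 .
\end{equation}
In particular $p=\max\rho$ and $q=\min\rho$ satisfy $a=p^2+q^2$ and $P=p^2q^2$, also when $\rho$ is constant, and $\rho'^2=(p^2-\rho^2)(\rho^2-q^2)$.

\subsection{The Jacobi operator}
The Jacobi operator of the area, multiplied by $R^2$, is
\[
J=\Delta+V=J_0+\partial_y^2,\qquad J_0=\partial_x^2+V,\qquad V=R^2(|A|^2+2)=2\rho^2+2P\rho^{-2}.
\]
From \eqref{ode} we read off
\begin{equation}\label{V}
Js=0,\qquad V=2s'+4\rho^2,\qquad V'=(8\rho^2-2V)s,
\end{equation}
and, for every function $F$,
\begin{equation}\label{conj}
(J_0-a)(F/\rho)=\rho\big((\rho^{-2}F')'+2F\big),\qquad
(J_0-a)(\rho F)=\rho^{-1}\big((\rho^2F')'+2PF\big).
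\end{equation}
By the oscillation theorem \cite[Chapter 8, Theorem 3.1]{CL}, the eigenvalues of $J_0$ on $\R/2\pi b\Z$ are ordered as
\[
\lambda_0>\lambda_1\geq\lambda_2>\lambda_3\geq\lambda_4>\dots,
\]
eigenfunctions for $\lambda_0$ have no zeros, and those for $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j$ zeros.

\begin{Lem}\label{spectrum}
We have
\[
\lambda_0=(p+q)^2,\qquad \lambda_1=\lambda_2=1,\qquad \lambda_3\leq(p-q)^2,\qquad \rho^2\leq a\leq1 .
\]
The multiplicity $m$ of $(p-q)^2$ as an eigenvalue of $J_0$ is $0$ for $b<b_0$ and $1$ for $b>b_0$.
\end{Lem}

\begin{proof}
Taking $F=1$ in \eqref{conj} gives
\[
J_0(\rho\pm pq/\rho)=(p\pm q)^2(\rho\pm pq/\rho).
\]
Since $\rho+pq/\rho>0$, this determines $\lambda_0$. Next, $e_x=R(k_1N-f)$, $N_x=-Rk_1e$ and $(Rk_1)'=R'k_2$, so that by \eqref{frame}
\[
e_{xx}=R'(k_2N-f)-R^2(1+k_1^2)e=s\epsilon+(1-V)e .
\]
The second component of this equation says $J_0(Z'/R)=Z'/R$. The real and imaginary parts of $Z'/R$ therefore have constant Wronskian. As $Z$ is a regular simple closed plane curve, $\arg Z'$ has total change $\pm2\pi$. So the Wronskian is not zero, $\arg Z'$ is strictly monotone, and the two parts are independent eigenfunctions with two zeros each. Hence $\lambda_1=\lambda_2=1$.

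If $b\leq b_0$, then $p=q$ and $J_0=\partial_x^2+4p^2$. From $\lambda_1=1$ we get $2a=4p^2=1+b^{-2}\leq2$ and $\lambda_3=1-3b^{-2}$, which gives the remaining claims.

If $b>b_0$, then $\rho$ runs monotonically between $q$ and $p$ four times. The eigenfunctions $\rho-pq/\rho$ and $s$ thus have four zeros each, so $\lambda_3=(p-q)^2>0=\lambda_4$. On each of the two arcs between the minima of $\rho$, the function $\chi=\sqrt{\rho^2-q^2}$ vanishes at the ends and satisfies $\chi'^2=\rho^2(p^2-\rho^2)$. Differentiating gives $\chi''=(p^2-2\rho^2)\chi$, hence $J_0\chi=(p^2+2p^2q^2\rho^{-2})\chi\geq a\chi$. The min-max principle for these two test functions, extended by zero, yields $1=\lambda_1\geq a$.
\end{proof}

\subsection{The second variation}

\begin{Lem}\label{second}
At $f$ we have $\delta\Pi^1=0$ and $\delta\W=\beta^b\,\delta\Pi^2$ with $\beta^b=2\pi^2\mu$. A function $u$ is admissible if and only if $\int\rho^2u=0$. In that case let $h$ be the solution of
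\[
\Delta h=\rho^2u
\]
with mean value zero. Then $\delta^2(\W-\beta^b\Pi^2)(u,u)=\Q(u)/(2c^2)$, where
\begin{equation}\label{Q}
\Q(u)=\int G\,Ju,\qquad G=\rho^2\Delta u+2\rho^4u-\mu\,(h''-h_{yy}-2sh').
\end{equation}
\end{Lem}

\begin{proof}
Let $f_t$ be a smooth variation of $f$, with mean curvature $H_t$. Its holomorphic $1$-form with period $2\pi$ in the $y$-direction depends smoothly on $t$. Integrating this form, we may reparametrize so that the induced metric is conformal to $|dy+\Pi(f_t)\,dx/b|^2$. Write $\partial_tf_t=uN+df_t(X)$. The standard first variation formulas, with all quantities taken at time $t$, are
\begin{gather*}
\dot g=\mathcal L_Xg-2uA,\qquad \dot H_t=\tfrac12\big(\Delta_gu+(|A|^2+2)u\big)+dH_t(X),\\
\dot\W=\int_MH_t\,\big(\Delta_gu+|\mathring A|^2u\big)\,dA .
\end{gather*}
Pair the first one with $\mathring A$ and use the Codazzi equation $\Div\mathring A=dH_t$. As $H=H_0$ is constant,
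\[
\int_M|\mathring A|^2u\,dA=\int_M(H_t-H)\Div X\,dA-\frac12\int_M\langle\dot g,\mathring A\rangle\,dA .
\]
Splitting $H_t=(H_t-H)+H$ in $\dot\W$, we obtain
\begin{equation}\label{first}
\dot\W=\int_M(H_t-H)\big(\Delta_gu+|\mathring A|^2u+H\Div X\big)\,dA-\frac H2\int_M\langle\dot g,\mathring A\rangle\,dA .
\end{equation}
The derivative of the conformal factor contributes to $\dot g$ only a multiple of $g$. So the last term, including its sign, equals $\ell_t(\dot\Pi)$ for a real linear form $\ell_t$ that is smooth in $t$. At $t=0$ we have $\dot g\equiv\frac2bR^2(\dot\Pi^1dx\,dy+\dot\Pi^2dx^2)$ modulo $g$, hence $\ell_0(\tau)=4\pi^2Hc\operatorname{Im}\tau$. This proves $\delta\W=\beta^b\delta\Pi^2$.

For $X=\xi\partial_x+\eta\partial_y$, the trace-free part of the formula for $\dot g$ at $t=0$ reads
\[
\xi_x-\eta_y+\tfrac2c\rho^2u=\dot\Pi^2/b,\qquad \xi_y+\eta_x=\dot\Pi^1/b .
\]
Integration over $M$ gives $\delta\Pi^1=0$ and the criterion for admissibility.

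Now suppose $\dot\Pi(0)=0$. Then $-\frac2c(h_x,-h_y)$ solves this system. It differs from $(\xi,\eta)$ by a holomorphic function on $M$, that is, by a constant. Therefore
\[
\Div X=\xi_x+\eta_y-2s\xi=-\tfrac2c(h''-h_{yy}-2sh')+\mathrm{const}\cdot s .
\]
Moreover $\ell_t(\dot\Pi)-\beta^b\dot\Pi^2=(\ell_t-\ell_0)(\dot\Pi)=O(t^2)$ and $H_t-H=\frac t2R^{-2}Ju+O(t^2)$. Since $R^2|\mathring A|^2=2\rho^2$, differentiating \eqref{first} at $t=0$ gives
\[
\frac{d^2}{dt^2}\Big|_{t=0}(\W-\beta^b\Pi^2)=\frac1{2c^2}\int Ju\,\big(\rho^2\Delta u+2\rho^4u+c^2H\Div X\big).
\]
The multiple of $s$ drops out because $Js=0$, and \eqref{Q} remains.
\end{proof}

We say that $u$ has \emph{mode} $l\in\{0,1,2,\dots\}$ if $u_{yy}=-l^2u$. Then $h$ has the same mode. The coefficients in \eqref{Q} depend on $x$ only, so different modes are $\Q$-orthogonal. Every Fourier component of an admissible function is admissible. We can thus treat the modes separately.

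\subsection{Variations of the profile curve}

\begin{Lem}\label{modezero}
Let $u$ be admissible of mode $0$, and put $\zeta=h'/\rho$. Then
\begin{equation}\label{cubic}
\Q(u)=\int\zeta\,\big((p+q)^2-J_0\big)\big(1-J_0\big)\big((p-q)^2-J_0\big)\zeta\;\geq\;0 .
\end{equation}
Equality holds on a space of dimension $2+m$.
\end{Lem}

\begin{proof}
Since $h''=\rho^2u$, the first formula in \eqref{conj} gives $(J_0-a)\zeta=\rho(u'+2h')$. Subtracting $\mu\zeta$, we find
\[
\rho^2\big(\rho^{-1}(J_0-1)\zeta\big)'=\rho^2\big(u'+2h'-\mu\rho^{-2}h'\big)'=G .
\]
The second formula in \eqref{conj}, with $F=u'+2h'$, gives
\[
\big((J_0-a)^2-4P\big)\zeta=\rho^{-1}\big(\rho^2u''+2\rho^4u+2Pu\big)'=\rho^{-1}(\rho^2Ju)' .
\]
One integration by parts in \eqref{Q} now yields the identity in \eqref{cubic}, because $a\pm2\sqrt P=(p\pm q)^2$.

By Lemma \ref{spectrum} the cubic polynomial vanishes at $\lambda_0,\lambda_1,\lambda_2$. At every other eigenvalue its first two factors are positive and the third is nonnegative. So the operator in \eqref{cubic} is nonnegative, with a kernel of dimension $3+m$. Finally, $u\mapsto\zeta$ is a bijection onto the hyperplane $\int\rho\zeta=0$, which does not contain the positive eigenfunction for $\lambda_0$.
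\end{proof}

\begin{Rem}
Formula \eqref{cubic} explains the role of the number two. For an embedded Delaunay torus with $k\geq3$ lobes, counting zeros as before gives $\lambda_2=1$ and $\lambda_{2k-1}=(p-q)^2$. The cubic is negative at the $2k-4$ eigenvalues in between.
\end{Rem}

\subsection{General variations}

\begin{Lem}\label{identity}
Let $u$ have mode $l\geq1$, and put
\[
\phi=\rho u,\qquad v=h'-sh,\qquad \psi=u'+su+4h' .
\]
Then
\begin{equation}\label{squares}
\begin{split}
\Q(u)={}&\int\rho^2(\psi'^2+3\psi^2)-8l^2\int vJv\\
&+(l^2-1)\int\Big(2(\phi'+6\rho h')^2+8h''^2+8(l^2-3\rho^2)h'^2+(l^2-a-2\rho^2)\phi^2\Big).
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
Let $w=\rho^2(u'-su)-2\mu h'$. We claim that
\begin{align}
Jv&=\rho^2\psi,\label{Ia}\\
(\rho Ju)'&=\rho\Delta\psi,\label{Ib}\\
G&=\rho\,(w/\rho)'-(l^2-1)\rho^2u,\label{Ic}\\
\Delta w&=(\rho^2\psi')'-l^2\rho^2(3\psi-8v)+2(l^2-1)(\rho^2u)' .\label{Id}
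\end{align}
By \eqref{V} we have $Jv=(\rho^2u)'-s\rho^2u+(V-2s')h'=\rho^2\psi$, and both sides of \eqref{Ib} equal
\[
\rho\big(\Delta u'+s\Delta u+Vu'+(8\rho^2-V)su\big).
\]
For the other two identities we use \eqref{ode}, $h''=\rho^2u+l^2h$ and $a+\mu=1$. They give
\begin{align*}
G&=\rho^2u''+(2\rho^2+\mu-l^2)\rho^2u-2\mu(h''-sh'),\\
\rho\,(w/\rho)'&=\rho^2u''+(2\rho^2-a)\rho^2u-2\mu(h''-sh'),
\end{align*}
which is \eqref{Ic}. They also give
\[
w'-\rho^2\psi'=-2(s'+s^2)\rho^2u-(4\rho^2+2\mu)h''=-2\rho^2u-l^2(4\rho^2+2\mu)h .
\]
Differentiating this and subtracting $l^2w$, we get
\[
\Delta w=(\rho^2\psi')'-2(\rho^2u)'-l^2\rho^2(u'-su+4h'+8sh).
\]
The last bracket equals $3\psi-8v-2\rho^{-2}(\rho^2u)'$, which proves \eqref{Id}.

Insert \eqref{Ic} into \eqref{Q} and integrate by parts using \eqref{Ib}. Then apply \eqref{Id} and \eqref{Ia}:
\begin{align*}
\Q(u)&=-\int\psi\Delta w-(l^2-1)\int\rho^2uJu\\
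&=\int\rho^2(\psi'^2+3\psi^2)-8l^2\int vJv+(l^2-1)\int\big(3\rho^2\psi^2-2\psi(\rho^2u)'-\rho^2uJu\big).
\end{align*}
We have $\rho\psi=\phi'+4\rho h'$ and $(\rho^2u)'=\rho(\phi'+s\phi)=\Delta h'$. By \eqref{conj} we also have $\rho Ju=\Delta\phi-2s\phi'+(a+2\rho^2)\phi$. Hence
\begin{align*}
3\rho^2\psi^2&=2(\phi'+6\rho h')^2+\phi'^2-24\rho^2h'^2,\\
-2\int\psi(\rho^2u)'&=\int\big(-2\phi'^2-2s\phi\phi'+8h''^2+8l^2h'^2\big),\\
-\int\rho^2uJu&=\int\big(\phi'^2+2s\phi\phi'+(l^2-a-2\rho^2)\phi^2\big).
\end{align*}
These three terms add up to the last integral in \eqref{squares}.
\end{proof}

\subsection{Final estimates}

\begin{Lem}\label{higher}
The form $\Q$ is positive definite in every mode $l\geq2$. In mode $1$ it is nonnegative, and it vanishes on a space of dimension at most $6$.
\end{Lem}

\begin{proof}
We first show that $\int vJv\leq0$. Fix $y$ and consider the symmetric form
\[
B(v_1,v_2)=\int_0^{2\pi b}v_1\,(J_0-1)v_2\,dx .
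\]
The function $v_0=2\rho+\mu/\rho$ is positive, since $\mu=1-a\geq0$. By \eqref{conj},
\[
(J_0-1)v_0=(4P-\mu^2)/\rho=4c^2/\rho .
\]
Thus $B(v_0,v_0)>0$, while $B(v,v_0)=0$ because $v/\rho=(h/\rho)'$. As $\lambda_1=1$, the form $B$ is not positive definite on any plane. Hence $B(v,v)\leq0$, and $\int vJv=\int v(J_0-l^2)v\leq0$ for all $l\geq1$.

For $l\geq2$ the bounds $\rho^2\leq a\leq1$ show that the coefficients $l^2-3\rho^2$ and $l^2-a-2\rho^2$ in \eqref{squares} are at least $1$. So $\Q(u)\geq3\int\rho^2u^2$.

For $l=1$ we get $\Q(u)\geq3\int\rho^2\psi^2$. If $\Q(u)=0$, then $\psi=0$. Writing $h=h_1(x)\cos y+h_2(x)\sin y$, we see from \eqref{Ia} that $h_1$ and $h_2$ solve $(J_0-1)(h_j'-sh_j)=0$. This is a linear ordinary differential equation of order three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{second}, \ref{modezero} and \ref{higher} show that the stability operator is nonnegative and that its kernel has dimension at most $8+m$. By Lemma \ref{spectrum} this bound is $8$ for $b<b_0$ and $9$ for $b>b_0$.

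Both $\W$ and $\Pi$ are M\"obius invariant, so the kernel contains the M\"obius variations. To count them, consider a conformal vector field of $S^3$ that is tangent to $f$. It induces a conformal vector field on $M$, necessarily of the form $\xi\partial_x+\eta\partial_y$ with constant $\xi,\eta$. These constants determine the field, because the zeros of a nontrivial conformal vector field of $S^3$ lie on a circle. Its flow preserves the M\"obius invariant form $|\mathring A|^2dA=2\rho^2dx\,dy$, which forces $\xi=0$ if $b>b_0$. The M\"obius group has dimension $10$. So the M\"obius variations form a space of dimension at least $8$ for $b<b_0$ and at least $9$ for $b>b_0$, and they exhaust the kernel.

Finally, since $\delta\Pi^1(f)=0$, we may compute $\delta^2\Pi^1(f)(u,u)$ along any variation with normal speed $u$. For $u$ in the kernel we take a variation by M\"obius transformations, along which $\Pi^1$ is constant.
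\end{proof}

\begin{Rem}\label{unrestricted}
The kernel statement of \cite{HHN} also follows if it is read for the kernel $\mathcal K$ of $\delta^2(\W-\beta^b\Pi^2)$ on all functions, admissible or not. Let $b\neq b_0$. By Theorem \ref{main} the admissible elements of $\mathcal K$ are M\"obius variations. Admissibility is one linear condition, so $\mathcal K$ has dimension at most $1$ modulo these. By rotational symmetry the $y$-average $\bar u$ of any $u\in\mathcal K$ lies in $\mathcal K$. The difference $u-\bar u$ is admissible, hence a M\"obius variation. Thus $u$ reduces to the variation $\bar u$ of the profile curve. It is realized by M\"obius images of tori of revolution. These are rectangular, so again $\delta^2\Pi^1(f^b)(u,u)=0$.
\end{Rem}

\end{document}
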